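\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A convergent few-atom expansion for resonant transfer and exciton propagation in a frozen gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an atom that exchanges energy resonantly with a frozen, uniformly random gas, in which the exciton it creates travels by dipole-dipole hopping. We prove that the configuration averages of the amplitude and of the transition probability are given exactly by expansions over groups of $n$ atoms, which converge for every time, density, detuning and hopping strength. The $r^{-3}$ interaction is not cut off at short or at long distances. The $n$th term is at most $C(\sigma t)^n/n!$, with $\sigma$ proportional to the density. It follows that both averages extend to entire functions of time, and that the wings of the spectral density are convergent series in the inverse frequency. We also prove that the initial transfer rate is independent of hopping and detuning, and we find the first correction to it, in closed form for weak and for strong hopping. The Cayley tree approximation overestimates this correction to the amplitude at every nonzero hopping strength.
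\end{abstract}

\maketitle

\section{Introduction}

In a gas of Rydberg atoms so cold that the atoms hardly move during an experiment, resonant energy transfer is no longer a sequence of binary collisions. This was shown by Anderson {\em et al.}~\cite{anderson} and Mourachko {\em et al.}~\cite{mourachko}. In the process $ss'\to pp'$, for example, the newly created $p$ excitation can move off through the gas by $sp\to ps$ exchanges, as a Frenkel exciton, and can later return. When the $s'$ atoms are sparse, the measured signal is $1-\langle|a_0|^2\rangle$. Here $a_0(t)$ is the amplitude for one $s'$ atom to be found in its initial state, and the brackets denote an average over the positions of the $s$ atoms.

Frasier, Celli and Blum~\cite{fcb} performed this average exactly for an exciton that cannot move. Frasier and Celli~\cite{fc} included the motion. They simulated the system and solved a Cayley tree approximation for $\langle a_0\rangle$, but found no satisfactory approximation for $\langle|a_0|^2\rangle$. They also observed that the initial slope of the signal is unaffected by the motion. Frasier~\cite{thesis} compared several approximations for the amplitude and again needed simulations for the signal. Scholak, Wellens and Buchleitner~\cite{swb} later studied the exciton spectrum in much larger samples and by self-consistent resummations of the locator expansion~\cite{mt}. None of these approximations comes with an error bound.

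A systematic alternative is to expand in the density, so that the $n$th term involves $n$ atoms of the gas. This is an old idea. It was used for incoherent transfer by Haan and Zwanzig~\cite{hz}, who noted that for a power law an expansion in density is also an expansion in time. For coherent dipolar transfer we know of no proof that the series converges, even at short times. The couplings have no finite moments, because atoms can be arbitrarily close, and they are not absolutely summable at large distances. The nearest rigorous work we know concerns the effective conductivity of a medium with random inclusions, where the interaction is also dipolar. There Duerinckx and Gloria proved analyticity in the concentration when the number of inclusions per unit volume is bounded~\cite{dg1}, and the weaker Gevrey regularity for an ideal gas of inclusions~\cite{dg2}.

In this paper we prove that for the model of Ref.~\cite{fc} the expansion has an infinite radius of convergence. This holds for the amplitude, for the signal, and for the spatial distribution of the exciton. The main step is a bound, independent of the volume, on averages taken at {\em complex} density. Section~\ref{model} defines the model and the expansion, and Section~\ref{proof} contains the convergence proof. Section~\ref{results} gives the resulting exact series, the wings of the spectrum, and the short-time behavior, which we compare with the Cayley approximation. The limitations of the method are discussed in the Conclusions.

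\section{DESCRIPTION OF THE EXPANSION}
\label{model}

We follow the notation of Ref.~\cite{fc}. The primed atom, labeled $0$, is at the origin, and the unprimed atoms occupy a set $X=\{\mathbf r_1,\dots,\mathbf r_N\}$. The amplitudes obey
\begin{equation}
i\dot a_0=\Delta a_0+\sum_kV_kc_k,\qquad
i\dot c_k=V_ka_0+\sum_{l\ne k}U_{kl}c_l,
\label{eom}
\end{equation}
with $a_0(0)=1$ and $c_k(0)=0$. The detuning is $\Delta$, and
\begin{equation}
V_k=-g_VK(\mathbf r_k),\qquad U_{kl}=-g_UK(\mathbf r_k-\mathbf r_l),\qquad
K(\mathbf r)=\frac{P_2(\cos\theta)}{r^3}.
\end{equation}
In terms of dipole matrix elements, $g_V=2\mu\mu'$ and $g_U=2\mu^2$. We treat $g_V>0$ and $g_U\ge0$ as independent and put $g=g_U+g_V$. At density $\rho$ the two energy scales are
\begin{equation}
v=\frac{8\pi^{3/2}}{9\sqrt3}\,g_V\rho,\qquad u=\frac{8\pi^{3/2}}{9\sqrt3}\,g_U\rho .
\end{equation}
Since the angular mean of $|P_2|$ is $2/(3\sqrt3)$,
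\begin{equation}
\rho\int d^3r\,f\big(|g_VK(\mathbf r)|\big)=\frac{v}{\sqrt\pi}\int_0^\infty\frac{dV}{V^2}\,f(V),
\label{levy}
\end{equation}
and likewise with $g_U$ and $u$.

Let $H$ be the symmetric matrix in Eq.~(\ref{eom}) and $e_0$ the initial vector. Throughout, $F(X)$ stands for either of the quantities
\begin{equation}
a_0=e_0^Te^{-iHt}e_0,\qquad S_\chi=e_0^Te^{iHt}\chi\,e^{-iHt}e_0,\qquad t\ge0 .
\label{obs}
\end{equation}
Here $\chi$ is diagonal with entries $0,\chi(\mathbf r_1),\dots,\chi(\mathbf r_N)$, for a measurable function with $|\chi|\le1$. For real $\Delta$ we have $S_\chi=\sum_k\chi(\mathbf r_k)|c_k|^2$. The choice $\chi=1$ gives the signal $S=1-|a_0|^2$, and an indicator function gives the probability of finding the exciton in a region. We use Eq.~(\ref{obs}) for complex $\Delta$ as well.

The part of $F$ that requires all the atoms of $X$ is
\begin{equation}
DF(X)=\sum_{Y\subset X}(-1)^{\#(X\setminus Y)}F(Y),
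\label{DF}
\end{equation}
where $\#$ counts elements. By inclusion and exclusion, $F(X)=\sum_{Y\subset X}DF(Y)$. For $N$ atoms placed independently and uniformly in a bounded region $\Lambda$ of volume $|\Lambda|$, it follows that
\begin{equation}
\langle F\rangle_{N,\Lambda}=\sum_{n=0}^N\frac{N!}{(N-n)!\,|\Lambda|^n}\,b_n^\Lambda,\qquad
b_n^\Lambda=\frac1{n!}\int_{\Lambda^n}DF\;d^3r_1\cdots d^3r_n .
\label{canonical}
\end{equation}
The same coefficients are generated by
\begin{equation}
G_\Lambda(\varrho)=\sum_{n\ge0}b_n^\Lambda\varrho^n
=e^{-\varrho|\Lambda|}\sum_{n\ge0}\frac{\varrho^n}{n!}\int_{\Lambda^n}F\;d^3r_1\cdots d^3r_n .
\label{grand}
\end{equation}
For $\varrho>0$ this is the average over a Poisson gas. It is an entire function of $\varrho$ because $F$ is bounded, but the obvious bound on it grows as $e^{2|\varrho||\Lambda|}$ and says nothing about the infinite gas.

\section{PROOF OF CONVERGENCE}
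\label{proof}

\subsection{Outline}

We will show that there are absolute constants $C$ and $\kappa_0$ such that
\begin{equation}
|G_\Lambda(\varrho)|\le C\exp\big(\kappa_0g|\varrho|t+|\mathrm{Im}\,\Delta|\,t\big)
\label{key}
\end{equation}
for all complex $\varrho$ and $\Delta$, all $t\ge0$, and every bounded $\Lambda$. In parts B and C we divide the atoms into clusters, so that the coupling between different clusters is a bounded matrix in every configuration. The couplings within a cluster are never expanded. In part D we replace complex weights on the clusters by a true probability distribution, at the price of multiplying the couplings between clusters by complex numbers of modulus 3. These steps give Eq.~(\ref{key}) in part E. Part F treats the limit of infinite volume.

\subsection{Clusters of Atoms}

We use the Calder\'on--Zygmund decomposition~\cite{stein}. Divide space into cubic cells of side $\ell$, to be chosen later, and group these into nested dyadic cubes of $8^j$ cells, $j\ge0$. For a set $A$ of cells, $|A|$ denotes their number.

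A dyadic cube $Q$ is {\em crowded} for a finite set of atoms $\gamma$ if it contains at least $|Q|$ atoms of $\gamma$. The {\em halo} $h(\gamma)$ is the union, over crowded $Q$, of the concentric cubes $3Q$ of three times the side. It can only grow when atoms are added. The maximal crowded cubes are disjoint, and they cover $\gamma$ because every occupied cell is crowded. Each contains fewer than $8|Q|$ atoms of $\gamma$, since its parent is not crowded. Each also contains at least $|Q|$, so that
\begin{equation}
|h(\gamma)|\le27\,\#\gamma .
\label{halo}
\end{equation}

Call a partition of a set of atoms {\em separated} if its parts have disjoint halos, and call the set {\em irreducible} if its only separated partition is the trivial one. The common refinement of two separated partitions is separated. Hence $X\cup\{0\}$ has a unique finest separated partition, whose parts we call {\em clusters}. Clusters are irreducible, since otherwise the partition could be refined. Conversely, a separated partition into irreducible sets has no separated refinement other than itself, and so is the finest one. Configurations therefore correspond one to one with collections of irreducible sets having disjoint halos.

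The halo of an irreducible set is connected through faces of cells. Indeed, each $3Q$ lies within one component of the halo, so sorting the atoms by component gives a separated partition.

\subsection{Coupling between Clusters}

Write $H=H_{\rm in}+W$, where $W$ contains the elements joining different clusters. We claim that in every configuration
\begin{equation}
\|W\|\le c\,g/\ell^3,
\label{Wbound}
\end{equation}
with an absolute constant $c$.

Following Onsager~\cite{onsager}, we smear each atom over a ball. Let $Q_i$ be the maximal cube containing atom $i$ that is crowded for its cluster, and let $s_i$ be its side. Let $w_i$ be the uniform probability density on the ball of radius $s_i/2$ about the atom. This ball lies in the interior of $3Q_i$, so balls from different clusters are disjoint.

Away from the origin, $K=\frac12\partial_z^2(1/r)$ is harmonic. Let $T$ be convolution with the distribution $\frac12\partial_z^2(1/r)$. In Fourier space it multiplies by $-2\pi k_z^2/k^2$, so its norm on $L^2(\mathbb R^3)$ is $2\pi$. For atoms in different clusters the mean value property gives
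\begin{equation}
K(\mathbf r_i-\mathbf r_j)=(w_i,Tw_j)=(J^*TJ)_{ij},
\end{equation}
where $J$ maps the basis vector of atom $i$ to $w_i$.

To bound $J$, let $f^*(\mathbf r)$ be the supremum of the means of $|f|$ over axis-parallel cubes containing $\mathbf r$. The Hardy--Littlewood maximal theorem~\cite{stein} states that $\|f^*\|_2\le c_1\|f\|_2$. The volume of $3Q_i$ is $162/\pi$ times that of the ball, so $|(w_i,f)|\le(162/\pi)f^*(\mathbf r)$ for all $\mathbf r\in Q_i$. The distinct cubes among the $Q_i$ are disjoint, and each holds fewer than $8/\ell^3$ atoms per unit volume. Therefore
\begin{equation}
\sum_i|(w_i,f)|^2\le\frac8{\ell^3}\Big(\frac{162}\pi\Big)^2\|f^*\|_2^2 ,
\end{equation}
which shows that $\|J\|^2\le\mathrm{const}/\ell^3$. Deleting from $J^*TJ$ the diagonal blocks that belong to single clusters at most doubles its norm. Inserting the coupling constants multiplies the norm by at most $g_U+g_V$. This proves Eq.~(\ref{Wbound}).

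\subsection{Averages with Complex Weights}

Consider a finite collection of objects $A$, called polymers, each occupying a nonempty set of $|A|$ cells. A {\em family} $\Gamma$ is a set, possibly empty, of polymers that occupy disjoint sets of cells. For weights $z(A)$ we write $z^\Gamma=\prod_{A\in\Gamma}z(A)$ and $Z=\sum_\Gamma z^\Gamma$.

We need the Koteck\'y--Preiss theorem~\cite{kp}, in the following form (Theorem~1 of Ref.~\cite{ueltschi}, with $a(A)=|A|$). Suppose that numbers $R(A)\ge0$ satisfy
\begin{equation}
\sum_{A\ni x}R(A)e^{|A|}\le1\quad\text{for every cell }x .
\label{KP}
\end{equation}
Then, whenever $|z(A)|\le R(A)$ for all $A$,
\begin{equation}
Z=\exp\sum_m\varphi_mz^m,\qquad\text{with}\quad
\sum_mm_A|\varphi_m|R^m\le R(A)e^{|A|}.
\label{mayer}
\end{equation}
Here $m=(m_A)$ runs over nonzero multi-indices and the $\varphi_m$ are real. In particular, $Z>0$ for real weights of either sign. Also, removing all polymers that meet a given set of $n$ cells changes $\ln Z$ by at most $n$ in modulus.

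Now give each polymer an internal variable $\gamma_A$, with a complex measure $\nu_A$ of total mass $z(A)$ and total variation $\zeta(A)>0$. Assume that Eq.~(\ref{KP}) holds with
\begin{equation}
R(A)=\zeta(A)\big(1+e^{|A|}\big).
\label{Rdef}
\end{equation}
For each family, let $\Phi(\gamma_\Gamma;\xi)$ be measurable in $\gamma_\Gamma=(\gamma_A)_{A\in\Gamma}$ and entire in $\xi=(\xi_A)_{A\in\Gamma}$, with two properties:

(i) setting $\xi_A=0$ gives the function belonging to $\Gamma\setminus\{A\}$;

(ii) $|\Phi|\le M$ when all $|\xi_A|\le3$, with $M$ independent of $\Gamma$ and $\gamma_\Gamma$.

\noindent We will prove that
\begin{equation}
|I|\le M|Z|,\qquad\text{where}\quad
I=\sum_\Gamma\int\Phi(\gamma_\Gamma;1)\prod_{A\in\Gamma}\nu_A(d\gamma_A).
\label{maxprin}
\end{equation}
Trading a complex weight for a positive weight on complex variables is an idea from work on the sign problem~\cite{salcedo,weingarten}. What we need here is that the range of the complex variables does not grow with the system.

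{\em Step 1.} Define $f(\gamma_\Gamma)=\sum_{\Gamma'\subset\Gamma}(-1)^{\#(\Gamma\setminus\Gamma')}\Phi(\gamma_{\Gamma'};1)$. For an entire function $\phi$ and $|p|\le1$, comparison of Taylor coefficients gives
\begin{equation}
\phi(0)+p\,[\phi(1)-\phi(0)]=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\phi(3e^{i\vartheta})
\Big[1+2\,\mathrm{Re}\Big(p\sum_{j\ge1}3^{-j}e^{-ij\vartheta}\Big)\Big].
\end{equation}
The last bracket is nonnegative and has mean one. Applying this identity in each variable $\xi_A$, and using (i) and (ii), we find
\begin{equation}
\Big|\sum_{\Gamma'\subset\Gamma}p^{\Gamma'}f(\gamma_{\Gamma'})\Big|\le M
\qquad\text{whenever all }|p_A|\le1 .
\label{thin}
\end{equation}

{\em Step 2.} Let $\bar f(\Gamma)$ be the integral of $f(\gamma_\Gamma)$ against $\prod_{A\in\Gamma}\nu_A/\zeta(A)$, and let $\partial^\Gamma=\prod_{A\in\Gamma}\zeta(A)\,\partial/\partial z(A)$, with $\zeta$ held fixed. Inserting $\Phi(\gamma_\Gamma;1)=\sum_{\Gamma'\subset\Gamma}f(\gamma_{\Gamma'})$ gives $I=\sum_\Gamma\bar f(\Gamma)\,\partial^\Gamma Z$.

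Call a nonempty family $b$ a {\em block}, and put $\tau(b)=\partial^b\ln Z$. By the chain rule, $Z^{-1}\partial^\Gamma Z$ is the sum of $\prod_b\tau(b)$ over the partitions of $\Gamma$ into blocks. We regard a block as a new polymer, occupying the $|b|=\sum_{A\in b}|A|$ cells of its members. Then
\begin{equation}
I/Z=\sum_{\mathcal B}\tau^{\mathcal B}\,\bar f(\cup\mathcal B),
\label{blocks}
\end{equation}
where $\mathcal B$ runs over families of blocks.

Equation~(\ref{mayer}) gives $|\tau(b)|\le\sum_m|\varphi_m|\zeta^m\prod_{A\in b}m_A$. Since $1+jx\le(1+x)^j$ for $x\ge0$ and integer $j\ge0$,
\begin{align}
\sum_{b\ni A}|\tau(b)|e^{|b|}
&\le\sum_{m:\,m_A\ge1}|\varphi_m|\zeta^m\prod_{A'}\big(1+m_{A'}e^{|A'|}\big)\nonumber\\
&\le\sum_mm_A|\varphi_m|R^m\le R(A)e^{|A|}.
\end{align}
Summing over $A\ni x$ shows that the blocks satisfy Eq.~(\ref{KP}) with $|\tau|$ in place of $R$.

{\em Step 3.} For a family of blocks $\mathcal S$, put
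\begin{equation}
P(\mathcal S)=\sum_{\mathcal B\supset\mathcal S}(-1)^{\#(\mathcal B\setminus\mathcal S)}|\tau|^{\mathcal B}.
\end{equation}
This is Shearer's measure~\cite{shearer,scottsokal}. It equals $|\tau|^{\mathcal S}$ times the partition function, with weights $-|\tau|$, of the blocks disjoint from $\mathcal S$. By Step 2 that partition function is positive. Inclusion and exclusion gives $\sum_{\mathcal S\supset\mathcal B}P(\mathcal S)=|\tau|^{\mathcal B}$, and the case of empty $\mathcal B$ shows that $P$ is a probability distribution. Equation~(\ref{blocks}) becomes
\begin{equation}
I/Z=\sum_{\mathcal S}P(\mathcal S)\sum_{\mathcal B\subset\mathcal S}\bar f(\cup\mathcal B)\prod_{b\in\mathcal B}e^{i\arg\tau(b)} .
\label{positive}
\end{equation}

{\em Step 4.} Fix $\mathcal S$ with $P(\mathcal S)>0$, and let $\Gamma=\cup\mathcal S$. Independently for each $b\in\mathcal S$, draw phases $(p_A)_{A\in b}$ uniformly, subject to $\prod_{A\in b}p_A=e^{i\arg\tau(b)}$. The product over a nonempty proper subset of $b$ has mean zero, as one sees by reversing the sign of one phase inside the subset and one outside it. The inner sum in Eq.~(\ref{positive}) is therefore the mean of $\sum_{\Gamma'\subset\Gamma}p^{\Gamma'}\bar f(\Gamma')$.

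Finally, $\nu_A/\zeta(A)$ is a probability measure times a phase that depends on $\gamma_A$, and this phase can be absorbed in $p_A$. Thus $I/Z$ is an ordinary average of the sums bounded in Eq.~(\ref{thin}). This proves Eq.~(\ref{maxprin}).

\subsection{The Gas at Complex Density}

We now apply Eq.~(\ref{maxprin}) to Eq.~(\ref{grand}), with $\varrho\ne0$. The polymers are the possible halos. The measure $\nu_A$ is $\sum_{n\ge1}(\varrho^n/n!)\,d^3r_1\cdots d^3r_n$, restricted to irreducible subsets of $\Lambda$ with halo $A$, and we discard any $A$ for which it vanishes. The cluster of the primed atom has a similar measure $\nu_A^0$, in which $n\ge0$ counts the other atoms of that cluster.

By part B, sorting the integration variables into clusters gives
\begin{equation}
e^{\varrho|\Lambda|}G_\Lambda(\varrho)=\sum_{A_0}\int\nu^0_{A_0}(d\gamma_0)
\sum_{\Gamma\text{ disjoint from }A_0}\int F\prod_{A\in\Gamma}\nu_A(d\gamma_A).
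\label{gas}
\end{equation}
The same sorting without the primed atom gives $e^{\varrho|\Lambda|}=Z$. Both sums converge absolutely. We may therefore keep only halos below a fixed size, which leaves finitely many polymers, and remove this restriction at the end.

Choose the cell size by
\begin{equation}
|\varrho|\ell^3=\varepsilon,\qquad\varepsilon^{1/27}=\frac1{108e^3}.
\label{eps}
\end{equation}
A cluster lies inside its halo, so Eq.~(\ref{halo}) gives
\begin{equation}
\zeta(A)\le\sum_{n\ge|A|/27}\frac{(\varepsilon|A|)^n}{n!}\le\big(e\,\varepsilon^{1/27}\big)^{|A|}=(108e^2)^{-|A|}.
\end{equation}
The total variation $\zeta^0(A)$ of $\nu_A^0$ obeys the same bound with an extra factor $1/\varepsilon$, because one atom is fixed. A connected set of $j$ cells can be traced by a walk of fewer than $2j$ steps, so at most $36^j$ such sets contain a given cell. With $R$ as in Eq.~(\ref{Rdef}), the left side of Eq.~(\ref{KP}) is then at most $2\sum_{j\ge1}3^{-j}=1$, as required. Similarly $\sum_{A_0}\zeta^0(A_0)e^{|A_0|}\le1/\varepsilon$.

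To construct $\Phi$ at fixed $\gamma_0$, let $\Xi$ be the diagonal matrix equal to $\xi_A$ on $\gamma_A$ and to $1$ on $\gamma_0$. Put
\begin{equation}
\psi^\pm=\exp[\mp it(H_{\rm in}+\Xi W)]\,e_0 .
\end{equation}
We take $\Phi=e_0^T\psi^+$ for $F=a_0$, and $\Phi=(\psi^-)^T\chi\psi^+$ for $F=S_\chi$. At $\xi=1$ this is $F$. If $\xi_A=0$, the amplitudes on $\gamma_A$ obey a closed linear equation with zero initial data and remain zero. Hence (i) holds. The matrix $H_{\rm in}$ is Hermitian apart from $\mathrm{Im}\,\Delta$, however large its elements may be. Hence (ii) holds with
\begin{equation}
M=\exp\big(6cgt/\ell^3+|\mathrm{Im}\,\Delta|\,t\big).
\end{equation}

By Eq.~(\ref{maxprin}), the sum over $\Gamma$ in Eq.~(\ref{gas}) is bounded by $M$ times the modulus of the partition function of the polymers disjoint from $A_0$. That modulus is at most $e^{|A_0|}|Z|$. Therefore $|G_\Lambda(\varrho)|\le M/\varepsilon$, which is Eq.~(\ref{key}) with $C=1/\varepsilon$ and $\kappa_0=6c/\varepsilon$.

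For $t>0$ and $n\ge1$, Cauchy's estimate on the circle $|\varrho|=n/(\kappa_0gt)$, together with $n!\le n^n$, now yields
\begin{equation}
|b_n^\Lambda|\le C\,e^{|\mathrm{Im}\,\Delta|t}\,\frac{(e\kappa_0gt)^n}{n!}.
\label{bn}
\end{equation}
The cases $t=0$ and $n=0$ are immediate.

\subsection{The Infinite Gas}

It remains to show, for each fixed $n\ge1$, that
\begin{equation}
\int_{\mathbb R^{3n}}|DF|\;d^3r_1\cdots d^3r_n<\infty .
\label{L1}
\end{equation}
A cruder division of the atoms suffices for this. Join two atoms of $X\cup\{0\}$ if their distance is at most one length unit, and call the connected components groups. A coupling between groups is bounded by $g\,k(\mathbf r_i-\mathbf r_j)$, where $k(\mathbf r)=\min(1,r^{-3})$.

Expand every $F(Y)$ in Eq.~(\ref{DF}) in a Dyson series in these couplings, always using the groups of $X\cup\{0\}$. A term with $m$ specified hops describes a closed walk on the groups, starting at the group of the origin. Its modulus is at most
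\begin{equation}
e^{|\mathrm{Im}\,\Delta|t}\,\frac{(2gt)^m}{m!}\prod_{\rm hops}k ,
\end{equation}
where the factor $2^m$ allows for the two propagators in $S_\chi$. The term depends on $Y$ only through the groups visited. It therefore cancels in Eq.~(\ref{DF}) unless the walk visits every group.

In each group choose a spanning tree whose edges have length at most one. The number of choices of groups and trees depends only on $n$. Form a multigraph from the $m$ hops and two copies of every tree edge, on which $k=1$. It has $E$ edges, with $2\le E\le m+2n$. It remains connected when any one edge is removed, because the walk is closed and visits every group. Write
\begin{equation}
\prod_ek_e=\prod_e\Big(\prod_{e'\ne e}k_{e'}^{E/(E-1)}\Big)^{1/E}
\end{equation}
and apply H\"older's inequality. Since $k\le1$, we may keep only a spanning tree in each of the $E$ factors. The result is
\begin{equation}
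\int_{\mathbb R^{3n}}\prod_ek_e\le\Big(\int d^3r\,k^{E/(E-1)}\Big)^n=\Big(\frac{4\pi E}3\Big)^n .
\end{equation}
There are at most $(n+1)^{2m}$ sequences of hops and $2^n$ subsets $Y$, and the series $\sum_m[2gt(n+1)^2]^m(m+2n)^n/m!$ converges. This proves Eq.~(\ref{L1}), with a majorant that is locally uniform in $\Delta$.

\section{RESULTS}
\label{results}

\subsection{Results for $\langle a_0\rangle$ and the Signal at All Times}

Let $\Lambda$ increase to all of space, in any shape, with $N/|\Lambda|\to\rho$. Each $b_n^\Lambda$ converges by Eq.~(\ref{L1}), and Eq.~(\ref{bn}) allows the limit to be taken term by term in Eq.~(\ref{canonical}). Define $\sigma=e\kappa_0g\rho$, so that $\sigma=\kappa(u+v)$ with an absolute constant $\kappa$. We have proved our main result:

{\em For $F=a_0$ or $F=S_\chi$, for all $u$, $v$, real $\Delta$ and $t\ge0$, the average over the infinite gas exists, is independent of the shape of the sample, and equals}
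\begin{equation}
\langle F\rangle=\sum_{n=0}^\infty F_n,\qquad
F_n=\frac{\rho^n}{n!}\int_{\mathbb R^{3n}}DF\;d^3r_1\cdots d^3r_n,\qquad
|F_n|\le C\,\frac{(\sigma t)^n}{n!}.
\label{main}
\end{equation}
The term $F_n$ involves only matrices of dimension at most $n+1$. The error made by stopping after it is at most $Ce^{\sigma t}(\sigma t)^{n+1}/(n+1)!$, uniformly in the detuning. For $u=0$ and $F=S$, Eq.~(\ref{main}) is the series found in Ref.~\cite{fcb}.

For $F=a_0$ or $S$, the substitution $\mathbf r\to t^{1/3}\mathbf r$ gives
\begin{equation}
F_n(t,\Delta)=t^nF_n(1,\Delta t).
\label{scaling}
\end{equation}
By Section~\ref{proof}, the function $F_n(1,s)$ is entire in $s$ and bounded by $C\sigma^ne^{|\mathrm{Im}\,s|}/n!$. Hence {\em $\langle a_0\rangle$ and $\langle S\rangle$ extend from $t\ge0$ to entire functions of $t$, bounded by $Ce^{(\sigma+|\Delta|)|t|}$.} Their short-time series thus converge at all times. These series cannot be found by averaging the Taylor series of $e^{-iHt}$, since already $\langle\sum_kV_k^2\rangle$ is infinite.

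\subsection{Results for the Spectral Density}

The limit $\langle a_0(t)\rangle$ is continuous at $t=0$, and the average at negative times is its complex conjugate. By L\'evy's continuity theorem, the averaged spectral measure of $H$ in the state $e_0$ therefore converges to a probability measure $\mathcal N$.

Let $a^{(n)}$ be the $n$th derivative of $\langle a_0\rangle$ at $t=0^+$. The exponential bound just found gives $\limsup|a^{(n)}|^{1/n}\le\sigma+|\Delta|$. For large $\mathrm{Re}\,\alpha$ we can then take the Laplace transform term by term:
\begin{equation}
\int\frac{\mathcal N(d\omega)}{\alpha+i\omega}=\sum_{n\ge0}\frac{a^{(n)}}{\alpha^{n+1}} .
\label{laplace}
\end{equation}
By analyticity this holds whenever $\mathrm{Re}\,\alpha>0$ and $|\alpha|>\sigma+|\Delta|$. The right side continues across the imaginary axis. Stieltjes inversion shows that {\em for $|\omega|>\sigma+|\Delta|$ the measure $\mathcal N$ has a real analytic density, given by the convergent series}
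\begin{equation}
\pi\frac{d\mathcal N}{d\omega}=\mathrm{Re}\sum_{n\ge0}a^{(n)}\Big(\frac i\omega\Big)^{n+1}
=\frac{\sqrt\pi}2\frac v{\omega^2}+\frac{\mathrm{Im}\,a^{(2)}}{\omega^3}+\cdots .
\end{equation}
We have used the value $\mathrm{Re}\,a^{(1)}=-\sqrt\pi\,v/2$, derived below. The left side is the quantity $\mathrm{Re}\langle a_0(\omega)\rangle$ plotted in Ref.~\cite{fc}. For $u=v$ and $\Delta=0$, $d\mathcal N/d\omega$ is the exciton spectral density, whose $\omega^{-2}$ wings are seen in the simulations of Ref.~\cite{swb}.

\subsection{Results at Short Times}

The term $F_1$ contains one unprimed atom and cannot depend on $u$. At $\Delta=0$ we have $a_0=\cos Vt$, and Eq.~(\ref{levy}) gives $-\sqrt\pi\,vt/2$ for the amplitude and $\sqrt\pi\,vt/2$ for the signal. For two atoms, $\mathrm{Re}\,a_0$ and $S$ are even in $\Delta$. By Eq.~(\ref{scaling}), the detuning therefore changes their $n=1$ terms, and all terms with $n\ge2$, only at order $t^3$ or higher.

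For $u=\Delta=0$ one has $a_0=\cos\mathcal Vt$, where $\mathcal V^2=\sum_kV_k^2$ and $\langle e^{-\beta\mathcal V^2}\rangle=e^{-v\sqrt\beta}$~\cite{fcb}. The Laplace transform of $\langle a_0\rangle$ is then $\alpha\int_0^\infty e^{-\alpha^2\beta-v\sqrt\beta}d\beta$. Its second-order term corresponds to $v^2t^2/4$, and that of $S=(1-\cos2\mathcal Vt)/2$ is $-v^2t^2/2$. For general $u$ and $\Delta$ we can thus write
\begin{align}
\mathrm{Re}\langle a_0\rangle&=1-\frac{\sqrt\pi}2vt+\Big(\frac{v^2}4+\eta_auv-\frac{\Delta^2}2\Big)t^2+O(t^3),\label{shorta}\\
\langle S\rangle&=\frac{\sqrt\pi}2vt-\Big(\frac{v^2}2+\eta_Suv\Big)t^2+O(t^3),\label{shortS}
\end{align}
where $\eta_a$ and $\eta_S$ depend only on $u/v$. Equation~(\ref{shortS}) proves the linear rise law observed in Ref.~\cite{fc}.

To find $\eta_a$ and $\eta_S$ we solve the three-atom problem at $\Delta=0$, with couplings $V_1$, $V_2$ and $U$. Put
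\begin{equation}
q=V_1^2+V_2^2,\qquad\Omega^2=q+U^2,\qquad d=2V_1V_2U,\qquad y=1+\Omega^2 .
\end{equation}
Let $L_a$ and $L_S$ be the Laplace transforms of $1-\mathrm{Re}\,a_0$ and of $S$, evaluated at $\alpha=1$. They are
\begin{equation}
L_a=1-\mathrm{Re}\,\frac{1+U^2}{y-id},\qquad
L_S=\frac{2qy(1+q+4U^2)-18d^2}{y^2(4y-3)-27d^2}.
\label{L}
\end{equation}
The first is Cramer's rule. For the second, the characteristic equation $H^3=\Omega^2H+d$ gives
\[
S=qt^2-(2q\Omega^2+6q^2)\frac{t^4}{4!}+(2q\Omega^4+30q^2\Omega^2-18d^2)\frac{t^6}{6!}-\cdots .
\]
The frequencies in $S$ are differences of eigenvalues $\lambda_j$. Thus $\alpha$ times its transform is a quadratic in $\alpha^2$ divided by
\[
\prod_{j<k}\big[\alpha^2+(\lambda_j-\lambda_k)^2\big]=(\alpha^2+\Omega^2)^2(\alpha^2+4\Omega^2)-27d^2,
\]
and the three Taylor coefficients fix the quadratic.

At $\Delta=0$ both $F_2$ and $\int|DF|$ are proportional to $t^2$, so the Laplace transform commutes with the integration over positions. For either quantity we obtain
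\begin{equation}
\eta\,uv=\frac{\rho^2}4\int d^3r_1\,d^3r_2\;\mathcal E,\qquad
\mathcal E=L(V_1,V_2,0)-L(V_1,V_2,U).
\label{eta}
\end{equation}
This is exact for every $u/v$.

To take limits in Eq.~(\ref{eta}) we need the bound
\begin{equation}
|\mathcal E|\le\mathrm{const}\cdot\min(1,U^2)\,\big[\min(1,V_1^2)+\min(1,V_2^2)\big].
\label{major}
\end{equation}
For the amplitude, Eq.~(\ref{L}) and $d^2\le U^2q^2$ give, when all three couplings are nonzero,
\begin{equation}
0<\mathcal E_a=\frac{U^2qy-d^2}{(1+q)(y^2+d^2)}<\frac{U^2q}{(1+q)y}
<\sum_{j=1,2}\frac{U^2V_j^2}{(1+V_j^2)(1+V_j^2+U^2)},
\label{Ea}
\end{equation}
which implies Eq.~(\ref{major}).

For the signal, the vector $(c_1,c_2)$ has norm at most $B=\min(1,\sqrt q\,t)$ up to time $t$, and $U$ acts only on this vector. By Duhamel's formula, the first and second $U$ derivatives of the state have norms at most $tB$ and $t^2B$. Thus $|\partial_U^2S|\le4t^2B^2$. Moreover $S$ is even in $U$, because reversing $U$ turns $H$ into $-H$ up to a change in the sign of $e_0$. Hence $|S(U)-S(0)|\le B^2\min(1,2U^2t^2)$, and the Laplace transform gives Eq.~(\ref{major}).

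Now set $\mathbf r_1=g_V^{1/3}\mathbf x$ and $\mathbf r_2-\mathbf r_1=g_U^{1/3}\mathbf x'$. The only remaining dependence on $u/v$ is in $V_2=-K(\mathbf x+(u/v)^{1/3}\mathbf x')$.

As $u/v\to0$ we have $V_2\to V_1$. The majorant~(\ref{major}) converges almost everywhere, and its integral is the same for every $u/v\ge0$. The generalized dominated convergence theorem therefore applies. As $u/v\to\infty$ we have $V_2\to0$. In this case we first restrict the integral to $|V_2|<|V_1|$ and double it, after which the majorant can be taken independent of $u/v$. Using Eq.~(\ref{levy}), we find
\begin{equation}
\eta(0)=\frac1{4\pi}\iint_0^\infty\frac{dU\,dV}{U^2V^2}\,\mathcal E(V,V,U),\qquad
\eta(\infty)=\frac1{2\pi}\iint_0^\infty\frac{dU\,dV}{U^2V^2}\,\mathcal E(V,0,U).
\end{equation}
In these two cases Eq.~(\ref{L}) reduces to
\begin{align*}
L_a(V,V,U)&=\frac{2V^2(1+2V^2)}{(1+2V^2)^2+U^2},&
L_a(V,0,U)&=\frac{V^2}{1+V^2+U^2},\\
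L_S(V,V,U)&=\frac{4V^2}{1+8V^2+U^2},&
L_S(V,0,U)&=\frac{2V^2(1+V^2)}{1+V^2+U^2}-\frac{2V^4}{\frac14+V^2+U^2}.
\end{align*}
All the $U$ integrals are of the form $\int_0^\infty U^{-2}[s^{-1}-(s+U^2)^{-1}]\,dU=\pi/(2s^{3/2})$, and we are left with
\begin{align}
\eta_a(0)&=\frac14\int_0^\infty\frac{dV}{(1+2V^2)^2}=\frac{\sqrt2\,\pi}{32}\approx0.139,\\
\eta_a(\infty)&=\frac14\int_0^\infty\frac{dV}{(1+V^2)^{3/2}}=\frac14,\label{etainf}\\
\eta_S(0)&=\frac12\int_0^\infty\frac{dV}{(1+8V^2)^{3/2}}=\frac{\sqrt2}8\approx0.177,\\
\eta_S(\infty)&=\frac12\int_0^\infty\bigg[\frac1{(1+V^2)^{1/2}}-\frac{V^2}{(\frac14+V^2)^{3/2}}\bigg]dV=\frac{1-\ln2}2\approx0.153 .
\end{align}
In both limits, the first effect of exciton propagation is to lower the signal.

\subsection{Comparison with the Cayley Approximation}

At $\Delta=0$, the Cayley result of Ref.~\cite{fc} for the Laplace transform of $\langle a_0\rangle$ can be written as
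\begin{equation}
\frac1\alpha\Big[1-\sqrt\pi\,x\,e^{x^2}\mathrm{erfc}\,x\Big],\qquad
x=\frac{vs}{2\alpha},\qquad s=e^{(us/2\alpha)^2}\mathrm{erfc}\frac{us}{2\alpha}.
\end{equation}
For large $\alpha$ we have $s=1-u/(\sqrt\pi\alpha)+O(\alpha^{-2})$, so the coefficient of $\alpha^{-3}$ is $(v^2+uv)/2$. By Eqs.~(\ref{laplace}) and (\ref{shorta}), this amounts to taking $\eta_a=1/4$ for all $u/v$.

The two terms on the right of Eq.~(\ref{Ea}) are $\mathcal E_a(V_j,0,U)$. Their contribution to Eq.~(\ref{eta}) can be evaluated with Eq.~(\ref{levy}) at any $u/v$, and together they give the integral~(\ref{etainf}). Therefore
\begin{equation}
0<\eta_a(u/v)<\tfrac14\qquad\text{for all }0<u/v<\infty .
\end{equation}
The Cayley approximation is thus exact at order $t$, and too large at order $t^2$ whenever the exciton can move. Its value of $\eta_a$ becomes correct for $u\gg v$, while for $u\ll v$ it is too large by the factor $4\sqrt2/\pi\approx1.8$. The reason is geometric. When hopping is weak it matters only for very close pairs of unprimed atoms, and both members of such a pair have the same coupling to the primed atom. A tree does not contain this correlation. Since $\eta_a(0)\ne\eta_a(\infty)$, no approximation whose $t^2$ coefficient is a polynomial in $u$ and $v$ can be exact.

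\section{CONCLUSIONS}

For a single $s'$ atom in an ideal frozen gas of $s$ atoms, the averaged amplitude, the signal and the exciton distribution are determined at all times by few-atom problems, through the series~(\ref{main}). This extends the exact series of Ref.~\cite{fcb} to a propagating exciton. It also covers $\langle|a_0|^2\rangle$, for which Ref.~\cite{fc} had only simulations, and shows that those simulations have a well-defined limit for large samples.

The proof uses two properties of the dipolar interaction. Its homogeneity turns an expansion in density into one in time or inverse frequency. Its form as a second derivative of $1/r$ bounds the coupling between clusters. The second property fails for an isotropic $r^{-3}$ interaction, which our argument does not cover.

The constants $C$ and $\kappa$ that come from Eq.~(\ref{eps}) are enormous. They establish convergence and its factorial rate, but they do not give useful error bars at low order. We have evaluated coefficients only through order $t^2$, and at that order in closed form only in two limits. The series also does not reveal the limit $t\to\infty$ or the regularity of the spectrum at its center. Those questions, and the case of a finite density of $s'$ atoms, require other methods.

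\end{document}
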